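\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Obs}[Th]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}

\title[Shift invariance in directed polymers]{Shift invariance in directed polymers and the beta-gamma models}
\author{Claude}
\date{Autonomous unpublished manuscript}

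\begin{document}

\begin{abstract}
Borodin, Gorin, and Wheeler discovered a shift invariance of the beta and gamma polymers and left open which other weights have it. We answer this question for directed polymers on $\Z^2$ with a pair of edge weights drawn independently at each vertex. We prove that the beta, gamma, inverse-gamma, and inverse-beta polymers are all shift invariant, the last case being new. We then show that, under a fourth moment condition, these are the only random examples. For site weights no moment condition is needed, and the corresponding statement for last passage percolation singles out the exponential and geometric distributions.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{directed polymer} on $\Z^2$ assigns random positive weights to the edges of the lattice. Its \emph{partition function} across a box is the total weight of the up-right paths between two opposite corners. Four families of weights are known to make this model exactly solvable: the inverse-gamma (or log-gamma) polymer \cite{seppalainen}, the gamma (or strict-weak) polymer \cite{corwinseppalainenshen,oconnellortmann}, the beta polymer \cite{barraquandcorwin}, and the inverse-beta polymer \cite{thieryledoussal}. Together they are called the \emph{beta-gamma} models.

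Borodin, Gorin, and Wheeler \cite{borodingorinwheeler} prove that several integrable models have a symmetry called \emph{shift invariance}: if one box crosses some others, then it can be translated without changing the joint law of the partition functions, provided that it continues to cross them. Their discrete polymer examples are the beta and gamma polymers, and they remark in their introduction that they ``do not even know whether the shift-invariance extends to (discrete) polymers with any other weights.'' Dauvergne \cite{dauvergne} uses the RSK and geometric RSK correspondences to add the inverse-gamma polymer, as well as exponential and geometric last passage percolation. He also gives an example of weights for which the symmetry fails. Galashin \cite{galashin} proves a general form of shift invariance for the colored six-vertex model. These results do not determine the set of weights for which the symmetry holds.

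In this paper, we show that this set consists of the beta-gamma models and the nonrandom ones (Theorem~\ref{Th:main}). One half of the theorem says that all four families are shift invariant. To our knowledge this is new for the inverse-beta polymer, and the proof treats the four families together. The other half says that there are no further examples. Here we assume either that the pair of weights at a vertex lies on a fixed line, or that one of three explicit functions of this pair has a finite fourth moment. The first alternative covers all polymers with site weights. We do not know whether the assumption can be removed for general edge weights.

The same four families appear in two earlier classifications with different hypotheses. Thiery and Le Doussal \cite{thieryledoussal} obtain them from the requirement that the integer moments be solvable by the coordinate Bethe ansatz. Chaumont and Noack \cite{chaumontnoack} characterize them by a stationarity property, assuming that one edge weight is a sufficiently regular function of the other; see \cite{croydonsasada} for related results at zero temperature. Like these works, we use recurrences for mixed moments and classical characterizations of distributions by independence. We do not assume a functional relation between the two weights. Most of the work in the converse goes into showing that shift invariance forces one.

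The paper is organized as follows. Section~\ref{section:background} fixes notation for polymers and defines shift invariance. In Section~\ref{section:blocks} we state the main theorem and relate shift invariance to the commutation of certain random triangular matrices. In Section~\ref{section:commutation} we prove this commutation for the beta-gamma models by an integration by parts. In Section~\ref{section:classification} we prove the converse and its analogue for last passage percolation.

\section{Background}
\label{section:background}

This section collects the definitions and the two classical theorems that we need.

\subsection{Directed Polymers}

Let $\mu$ be a probability measure on $(0,\infty)^2$, and let $(u_x,v_x)$ for $x \in \Z^2$ be independent with law $\mu$. The two coordinates of a pair may be dependent. With $e_1=(1,0)$ and $e_2=(0,1)$, give the horizontal edge from $x-e_1$ to $x$ the weight $u_x$, and give the vertical edge from $x-e_2$ to $x$ the weight $v_x$. The \emph{weight} of an up-right path is the product of the weights of its edges. We write $(u,v)$ for a generic pair with law $\mu$.

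A \emph{box} is a pair $R=(R^-,R^+)$ of points of $\Z^2$ with $R^- \leq R^+$ coordinatewise. Its \emph{partition function} $Z(R)$ is the sum of the weights of the up-right paths from $R^-$ to $R^+$.

To \emph{rescale} $\mu$ is to replace $(u,v)$ by $(\lambda u,\lambda' v)$ for constants $\lambda,\lambda'>0$. To \emph{transpose} $\mu$ is to replace $(u,v)$ by $(v,u)$.

\begin{Def}
Let $\sB$ have a beta distribution and $\sG$ a gamma distribution, with arbitrary positive parameters. We call $\mu$ a \emph{beta-gamma law} if, after rescaling and possibly transposing, it is the law of one of
\[
(\sB,\,1-\sB), \qquad \left(\frac{1}{\sB},\,\frac{1-\sB}{\sB}\right), \qquad (1,\,\sG), \qquad \left(\frac1{\sG},\,\frac1{\sG}\right), \qquad (1,\,1).
\]
The first four are the \emph{beta}, \emph{inverse-beta}, \emph{gamma}, and \emph{inverse-gamma} laws.
\end{Def}

\subsection{Shift Invariance}

We say that a box $S$ \emph{crosses} a box $R$ if
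\begin{equation}
\label{eq:cross}
R^-_1 < S^-_1, \qquad S^+_1 \leq R^+_1, \qquad S^-_2 < R^-_2, \qquad R^+_2 \leq S^+_2.
\end{equation}
In words, $S$ is narrower and taller than $R$, and every path across $S$ passes through $R$ from bottom to top.

\begin{Def}
\label{Def:shift}
The law $\mu$ is \emph{shift invariant} if the following holds. Let $\cR$ and $\cS$ be finite families of boxes and let $c \in \Z^2$. If both $S$ and $S+c$ cross $R$ for all $R \in \cR$ and $S \in \cS$, then
\[
\big((Z(R))_{R \in \cR},\,(Z(S))_{S \in \cS}\big) \eqd \big((Z(R))_{R \in \cR},\,(Z(S+c))_{S \in \cS}\big).
\]
\end{Def}

Crossing is transitive, so two applications of the definition also let us move a family while both wider and narrower boxes stay fixed. Conventions for the endpoints of paths vary in the literature. In \cite{borodingorinwheeler} the paths start on a common line, and the beta polymer is stated for a delayed partition function. In \cite{dauvergne} the first vertex of a path carries a weight, and all four inequalities in \eqref{eq:cross} are weak. We return to the latter convention in Section~\ref{subsection:sites}.

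\begin{Obs}
\label{Obs:closed}
Shift invariance is preserved by the following operations.
\begin{enumerate}[(a)]
\item Rescaling, which multiplies $Z(R)$ by a constant depending only on $R^+-R^-$.
\item Transposing, since reflection in the diagonal exchanges the roles of $\cR$ and $\cS$, and shifting $\cS$ by $c$ is equivalent in law to shifting $\cR$ by $-c$.
\item Weak limits of probability measures on $(0,\infty)^2$, since $Z(R)$ is a polynomial in finitely many weights.
\end{enumerate}
\end{Obs}

\subsection{Characterizations by Independence}

Neither of the following theorems has any moment or smoothness hypothesis.

\begin{Th}[Lukacs \cite{lukacs}]
\label{Th:lukacs}
Let $X$ and $Y$ be independent, positive, and nonconstant. If $X+Y$ is independent of $X/Y$, then $X$ and $Y$ have gamma distributions with a common scale.
\end{Th}

\begin{Th}[Ferguson \cite{ferguson}, Crawford \cite{crawford}]
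\label{Th:crawford}
Let $X$ and $Y$ be independent, identically distributed, and nonconstant. If $\min(X,Y)$ is independent of $X-Y$, then there are constants $c \in \R$ and $\lambda>0$ such that $\lambda(X-c)$ is exponential or geometric.
\end{Th}

\section{Blocks and Crossing Matrices}
\label{section:blocks}

In this section we state the classification and translate both of its halves into statements about a single rectangle of weights.

\begin{Def}
The law $\mu$ is \emph{tame} if it is supported on a line, or if at least one of
\[
u+v, \qquad \frac{1+v}{u}, \qquad \frac{1+u}{v}
\]
has a finite fourth moment.
\end{Def}

Every beta-gamma law is supported on a line and is therefore tame.

\begin{Th}
\label{Th:main}
Let $\mu$ be a probability measure on $(0,\infty)^2$.
\begin{enumerate}[(a)]
\item If $\mu$ is a beta-gamma law, then $\mu$ is shift invariant.
\item If $\mu$ is tame and shift invariant, then $\mu$ is a beta-gamma law.
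\end{enumerate}
\end{Th}

We prove (a) in Section~\ref{section:commutation} and (b) in Section~\ref{section:classification}.

A \emph{block} $W$ is an array of pairs $(u_{ij},v_{ij})$, with rows $1 \leq i \leq m$ numbered from the bottom and columns $1 \leq j \leq n$ numbered from the left. Given left boundary values $f(i,0)$ and bottom boundary values $f(0,j)$, consider the recurrence
\begin{equation}
\label{eq:recurrence}
f(i,j) = u_{ij}\,f(i,j-1) + v_{ij}\,f(i-1,j).
\end{equation}

\begin{Def}
The \emph{horizontal crossing matrix} $H(W)$ is the $m \times m$ matrix that sends $f(\cdot,0)$ to $f(\cdot,n)$ when the bottom boundary values vanish. The \emph{vertical crossing matrix} $V(W)$ is the $n \times n$ matrix that sends $f(0,\cdot)$ to $f(m,\cdot)$ when the left boundary values vanish.
\end{Def}

Thus $H(W)_{i'i}$ is the total weight of the paths that enter $W$ along the horizontal edge into row $i$ and end at the right end of row $i'$. The entries of $V(W)$ have the analogous meaning. Both matrices are lower triangular, with
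\[
H(W)_{ii} = \prod_j u_{ij}, \qquad V(W)_{jj} = \prod_i v_{ij}.
\]
If $X|Y$ denotes the block obtained by placing $X$ to the left of $Y$, then $H(X|Y)=H(Y)H(X)$.

\begin{Ex}
\label{Ex:twobytwo}
Let $X$ and $Y$ be single columns with two rows and with entries $(u_i,v_i)$ and $(u_i',v_i')$, respectively. Then $V(X)=v_1v_2$, $V(Y)=v_1'v_2'$, and
\[
H(X|Y) = \begin{pmatrix} u_1u_1' & 0 \\ u_1v_2u_2'+u_1u_1'v_2' & u_2u_2' \end{pmatrix}.
\]
\end{Ex}

We say that $\mu$ has \emph{commuting blocks} if, whenever $X$ and $Y$ have the same number of rows and all their entries are independent with law $\mu$,
\begin{equation}
\label{eq:commute}
\big(H(Y)H(X),\,V(X),\,V(Y)\big) \eqd \big(H(X)H(Y),\,V(X),\,V(Y)\big).
\end{equation}
The proof of the next lemma changes the weights in a central rectangle and translates the weights above and below it. This device is used by Dauvergne \cite{dauvergne}, and by Johnson and Liu \cite{johnsonliu} for fillings of moon polyominoes.

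\begin{Lemma}
\label{Lemma:reduction}
If $\mu$ and its transpose have commuting blocks, then $\mu$ is shift invariant.
\end{Lemma}

\begin{proof}
The vectors $c$ allowed in Definition~\ref{Def:shift} form a product of two intervals, so it is enough to treat unit shifts. By transposing, we may take $c=e_1$.

Let $W$ be the block whose rows form the smallest interval containing the rows of all boxes in $\cR$, and whose columns form the smallest interval containing the columns of all boxes in $\cS$ and $\cS+e_1$. Let $X$ be $W$ without its last column, and let $X'$ be $W$ without its first column.

By \eqref{eq:cross}, every path across a box $R \in \cR$ enters $W$ from the left and reaches its last column. Hence $Z(R)$ is a function of $H(W)$ and the weights directly to the left and right of $W$. In the same way, for $S \in \cS$, the value $Z(S)$ is a function of $V(X)$ and the weights directly below and above $W$. The value $Z(S+e_1)$ is the same function of $V(X')$ and the translates of those weights by $e_1$.

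The weights in $W$, those beside $W$, and those below or above $W$ are three independent collections. It therefore suffices to show that $(H(W),V(X)) \eqd (H(W),V(X'))$. This is \eqref{eq:commute} with $Y$ a single column.
\end{proof}

For the converse we need only the following consequence of shift invariance, and only for $m=2$ and $m=3$.

\begin{Lemma}
\label{Lemma:twocolumns}
Let $\mu$ be shift invariant. Let $X$ and $Y$ be single columns with $m$ rows whose entries are independent with law $\mu$, and let $H=H(X|Y)$. Then
\begin{equation}
\label{eq:twocolumns}
(H,V(X)) \eqd (H,V(Y)).
\end{equation}
\end{Lemma}

\begin{proof}
Place $X$ and $Y$ at the vertices $(1,i)$ and $(2,i)$ for $1 \leq i \leq m$. Let $\cR$ consist of the boxes $((0,i),(2,i'))$ for $1 \leq i \leq i' \leq m$, and let $S=((1,0),(1,m))$. Then $S$ and $S+e_1$ cross every box of $\cR$, and their partition functions are $V(X)$ and $V(Y)$.

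Let $z_i \in \R^m$ list the partition functions from $(0,i)$ to $(2,i')$, with zeros for $i'<i$, and let $h_i$ be the $i$th column of $H$. Splitting paths according to their first step gives
\[
z_m=h_m, \qquad z_i = h_i + v_{(0,i+1)}\,z_{i+1} \quad (i<m).
\]
Let $C$ be either $V(X)$ or $V(Y)$. The weight $v_{(0,i+1)}$ is independent of $(h_1,\dots,h_i,z_{i+1},\dots,z_m,C)$. Put $L(t)=\E e^{-tv}>0$. For $\lambda \in \R^m_{\geq 0}$ and any nonnegative function $F$ of $(h_1,\dots,h_{i-1},z_{i+1},\dots,z_m,C)$, we get
\[
\E\big[e^{-\lambda \cdot h_i}F\big] = \E\big[e^{-\lambda\cdot z_i}F/L(\lambda \cdot z_{i+1})\big].
\]
So the law of $(h_1,\dots,h_{i-1},z_i,\dots,z_m,C)$ determines the law of $(h_1,\dots,h_i,z_{i+1},\dots,z_m,C)$. For $i=1$ the former does not depend on the choice of $C$, by shift invariance. The lemma follows by induction on $i$.
\end{proof}

\section{Moments and Commutation}
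\label{section:commutation}

In this section we prove \eqref{eq:commute} for the beta and inverse-beta laws. Both cases come from one algebraic identity between moments. We show that the two sides of this identity satisfy the same recurrence, and that the recurrence determines them from their values on the diagonal entries of $H$.

\subsection{A Formal Expectation}

Fix a block $W$ with $m$ rows and $n$ columns. Regard the $u_{ij}$ as indeterminates, set $v_{ij}=1-u_{ij}$, and let $\cA$ be the real algebra generated by all $u_{ij}^{\pm1}$ and $v_{ij}^{\pm1}$. Choose real numbers $a_1,\dots,a_m,b$ such that $1,a_1,\dots,a_m,b$ are linearly independent over $\mathbb{Q}$. For $k \in \Z$ write $(a)_k=\Gamma(a+k)/\Gamma(a)$, which is a rational function of $a$.

Define a linear functional $\langle\,\cdot\,\rangle$ on $\cA$ that is multiplicative over distinct sites and satisfies
\begin{equation}
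\label{eq:formal}
\big\langle u_{ij}^kv_{ij}^l \big\rangle = \frac{(a_i)_k\,(b)_l}{(a_i+b)_{k+l}} \qquad (k,l \in \Z).
\end{equation}
This is well defined because the value at $(k,l)$ is the sum of the values at $(k+1,l)$ and $(k,l+1)$. Checking on monomials gives the integration by parts formula
\begin{equation}
\label{eq:parts}
\Big\langle u_{ij}v_{ij}\,\frac{\partial F}{\partial u_{ij}} + (a_iv_{ij}-bu_{ij})F \Big\rangle = 0 \qquad (F \in \cA).
\end{equation}

Now fix $1 \leq i<m$. Abbreviate the entries of row $i$ by $(u_j,v_j)$ and those of row $i+1$ by $(u_j',v_j')$. Set $t_0=1$ and $t_j=t_{j-1}u_j/u_j'$, and define a derivation of $\cA$ by
\[
\xi_i = \sum_{j=1}^n \left( t_j\,u_j'v_j'\,\frac{\partial}{\partial u_j'} - t_{j-1}\,u_jv_j\,\frac{\partial}{\partial u_j} \right).
\]
This is an infinitesimal analogue, for stochastic weights, of a geometric crystal operator \cite{berensteinkazhdan}, realized by pushing a crossing between two rows as in \cite{lampylyavskyy}. Let $E_{pq}$ denote the $m\times m$ matrix units, and put $J=E_{i,i+1}-E_{ii}$.

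\begin{Lemma}
\label{Lemma:derivation}
Write $H=H(W)$.
\begin{enumerate}[(a)]
\item If $W'$ consists of consecutive columns of $W$, then $\xi_iV(W')=0$.
\item We have $\xi_iH = HJ-\dfrac{H_{ii}}{H_{i+1,i+1}}\,JH$.
\item For all $F \in \cA$ we have $\langle \xi_iF+\kappa_iF\rangle=0$, where
\[
\kappa_i=(a_{i+1}-a_i-1)\frac{H_{i+1,i}}{H_{i+1,i+1}}+a_i\left(\frac{H_{ii}}{H_{i+1,i+1}}-1\right).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $g=\Phi_j(f,g_0) \in \cA^m$ be the result of applying \eqref{eq:recurrence} to column $j$ alone, with a constant left input $f\in\R^m$ and a constant bottom input $g_0$. We claim that
\begin{equation}
\label{eq:onecolumn}
\xi_i g = t_{j-1}\,\Phi_j(Jf,0)-t_j\,Jg.
\end{equation}
Below row $i$ both sides vanish. Using $t_ju_j'=t_{j-1}u_j$, the left side in rows $i$ and $i+1$ is
\begin{align*}
\xi_ig_i &= -t_{j-1}u_jv_j(f_i-g_{i-1}) = t_{j-1}u_j(g_i-f_i),\\
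\xi_ig_{i+1} &= t_ju_j'v_j'(f_{i+1}-g_i)+v_j'\,\xi_ig_i = t_{j-1}u_jv_j'(f_{i+1}-f_i).
\end{align*}
Since $g_{i+1}-g_i=u_j'(f_{i+1}-g_i)$, the right side takes the same two values. In each higher row, both sides are obtained from the row below by multiplying by the same vertical weight. This proves \eqref{eq:onecolumn}.

Now solve \eqref{eq:recurrence} on the columns $j>j_0$ with constant boundary values. Let $\widetilde f$ be the solution whose left input is $Jf(\cdot,j_0)$ and whose bottom input is zero. By \eqref{eq:onecolumn} and induction on $j$,
\[
\xi_if(\cdot,j) = t_{j_0}\,\widetilde f(\cdot,j)-t_j\,Jf(\cdot,j).
\]
If the left input of $f$ is zero, then $\widetilde f=0$. The last row of $J$ is zero, so $\xi_i f(m,j)=0$, which is (a). Taking $j_0=0$ and zero bottom input gives (b), because $t_n=H_{ii}/H_{i+1,i+1}$.

For (c), apply \eqref{eq:parts} to $t_jF$ at the site $(i+1,j)$ and to $-t_{j-1}F$ at the site $(i,j)$, and sum over $j$. Note that $t_{j-1}$ does not involve column $j$, while $u_j'v_j'\,\partial t_j/\partial u_j'=-v_j't_j$. We obtain $\langle\xi_iF+\kappa F\rangle=0$ with
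\[
\kappa=\sum_{j=1}^n \Big( t_j\big((a_{i+1}-1)v_j'-bu_j'\big)-t_{j-1}(a_iv_j-bu_j) \Big).
\]
The terms involving $b$ cancel, and $t_{j-1}v_j=t_{j-1}-t_j+t_jv_j'$. Hence
\[
\kappa=(a_{i+1}-a_i-1)\sum_j t_jv_j'+a_i(t_n-1).
\]
Classifying the paths from row $i$ to row $i+1$ by the column of their vertical step shows that $\sum_j t_jv_j'=H_{i+1,i}/H_{i+1,i+1}$. So $\kappa=\kappa_i$.
\end{proof}

\subsection{Solving the Recurrence}

Let $h$ be a lower triangular $m \times m$ matrix of indeterminates, and let $\cP$ be the real algebra generated by its entries and the inverses of its diagonal entries. Grade $\cP=\bigoplus_{d \geq 0}\cP_d$ by $\deg h_{jk}=j-k$. Let $\partial_i$ be the derivation of $\cP$ given by
\[
\partial_ih=hE_{i,i+1}-\frac{h_{ii}}{h_{i+1,i+1}}E_{i,i+1}h,
\]
and set
\[
L_i=\partial_i+(a_{i+1}-a_i-1)\frac{h_{i+1,i}}{h_{i+1,i+1}}.
\]
The operator $L_i$ raises degrees by one. By Lemma~\ref{Lemma:derivation}(b) and the formula for $\kappa_i$, there is a degree-preserving operator $L_i'$ on $\cP$ such that
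\begin{equation}
\label{eq:split}
(\xi_i+\kappa_i)\big(F(H)\big)=\big((L_i+L_i')F\big)(H) \qquad (F \in \cP).
\end{equation}
Neither operator depends on the block.

The proof of the next lemma is the usual Casimir argument for the irreducibility of a generic Verma module.

\begin{Lemma}
\label{Lemma:surjective}
For $d \geq 1$ we have $\cP_d=\sum_i L_i\cP_{d-1}$.
\end{Lemma}

\begin{proof}
Every real matrix $g$ near the identity factors uniquely as $g=Nh$, with $N$ upper unitriangular and $h$ lower triangular. Put $\lambda_j=a_j-j$, and identify $F \in \cP$ with the function
\[
g \mapsto F(h)\prod_j h_{jj}^{\lambda_j}.
\]
Let $\rho_{pq}$ and $\sigma_{pq}$ denote differentiation at $\epsilon=0$ along $g(1+\epsilon E_{pq})$ and $(1+\epsilon E_{pq})g$, respectively. The $\rho_{pq}$ satisfy the commutation relations of the $E_{pq}$, and the $\sigma_{pq}$ satisfy them with the opposite sign. The two Casimir operators agree:
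\[
\sum_{p,q}\rho_{pq}\rho_{qp}=\sum_{p,q}\sigma_{pq}\sigma_{qp}.
\]

For $p \geq q$ the matrix $h(1+\epsilon E_{pq})$ is lower triangular, so $\rho_{pq}$ preserves $\cP$. To first order in $\epsilon$,
\[
h(1+\epsilon E_{i,i+1})=\Big(1+\epsilon\frac{h_{ii}}{h_{i+1,i+1}}E_{i,i+1}\Big)(h+\epsilon\,\partial_ih).
\]
Moreover $-\partial_i\log h_{ii}=\partial_i\log h_{i+1,i+1}=h_{i+1,i}/h_{i+1,i+1}$. Hence $\rho_{i,i+1}=L_i$ on $\cP$. Each $\rho_{pq}$ with $p<q$ is an iterated commutator of the $L_i$, so it maps $\cP$ into $\sum_iL_i\cP$.

Let $F$ be a monomial of degree $d$. Let $r_j$ and $c_j$ be its total exponents in row $j$ and in column $j$ of $h$. Then
\[
\sigma_{jj}F=(r_j+\lambda_j)F, \qquad \rho_{jj}F=(c_j+\lambda_j)F, \qquad \sigma_{pq}F=0 \quad (p<q).
\]
Write $\chi(\nu)=\sum_j\nu_j^2-\sum_{p<q}(\nu_p-\nu_q)$. By the commutation relations, the Casimir operator in the $\sigma_{pq}$ sends $F$ to $\chi(r+\lambda)F$. The one in the $\rho_{pq}$ sends $F$ to $\chi(c+\lambda)F+2\sum_{p<q}\rho_{pq}\rho_{qp}F$. Therefore
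\[
\big(\chi(r+\lambda)-\chi(c+\lambda)\big)F=2\sum_{p<q}\rho_{pq}\rho_{qp}F \in \sum_iL_i\cP.
\]
The scalar on the left is $2\sum_j(r_j-c_j)a_j$ plus an integer. Since $\sum_j j(r_j-c_j)=d\neq 0$, we have $r \neq c$, so this scalar is nonzero by our choice of the $a_j$. Taking components of degree $d$ finishes the proof.
\end{proof}

\begin{Prop}
\label{Prop:formal}
Let $X$ and $Y$ be blocks of indeterminates with $m$ rows. Let $G$ be a polynomial in the entries of $V(X)$ and $V(Y)$ and the inverses of their diagonal entries. Then for all $F \in \cP$,
\[
\big\langle G\cdot F\big(H(Y)H(X)\big)\big\rangle=\big\langle G\cdot F\big(H(X)H(Y)\big)\big\rangle.
\]
\end{Prop}

\begin{proof}
Let $\Delta(F)$ be the difference of the two sides. The two matrix products have the same diagonal, so $\Delta$ vanishes on $\cP_0$.

Apply Lemma~\ref{Lemma:derivation} to each of the blocks $X|Y$ and $Y|X$. In both cases $\xi_iG=0$ by part (a). Part (c) and \eqref{eq:split} then give $\Delta(L_iF)=-\Delta(L_i'F)$. So if $\Delta$ vanishes on $\cP_{d-1}$, it vanishes on each $L_i\cP_{d-1}$, and hence on $\cP_d$ by Lemma~\ref{Lemma:surjective}.
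\end{proof}

\subsection{From Moments to Distributions}

An inverse-beta weight has only finitely many positive moments. We get around this by dividing the crossing matrices by a determinant, which makes them bounded.

\begin{proof}[Proof of Theorem~\ref{Th:main}(a)]
Expand the entries of the crossing matrices as sums over paths. Each side of Proposition~\ref{Prop:formal} becomes a linear combination of products of the rational functions \eqref{eq:formal}. The parameters we allowed are dense, so the identity persists at $a_1=\dots=a_m=a$ whenever the rational functions that occur are regular there.

Suppose first that $u$ has the beta distribution with parameters $(a,b)$ and $v=1-u$. Then \eqref{eq:formal} equals $\E[u^kv^l]$ for $k,l \geq 0$. The two sides of \eqref{eq:commute} are bounded and have the same mixed moments, so they have the same law.

Next suppose that $u=1/\sB$, where $\sB$ is beta with parameters $(c,b)$, and $v=u-1$. Replacing $v$ by $-v$ multiplies each entry of a crossing matrix by a fixed sign, so we may take $v=1-u$ instead. Put $a=1-b-c$. For $l \geq 0$ and $k+l \leq 0$,
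\[
\E[u^kv^l]=(-1)^l\,\E\big[\sB^{-k-l}(1-\sB)^l\big]=(-1)^l\frac{(c)_{-k-l}(b)_l}{(b+c)_{-k}}=\frac{(a)_k(b)_l}{(a+b)_{k+l}},
\]
and the last expression is regular at these parameters.

Let $H$ be either of the two products in \eqref{eq:commute}. Let $\Pi=\det H$, which is the product of all the weights $u_{ij}$ in $X$ and $Y$. A path uses at most one incoming edge at each site. Hence every coordinate of
\[
\Pi^{-1}\big(1,\,H,\,V(X),\,V(Y)\big)
\]
is a sum of products in which each site contributes one of $1$, $1/u$, or $v/u$. These factors are bounded, and their powers involve only exponents with $l\geq0$ and $k+l\leq0$. By Proposition~\ref{Prop:formal}, the mixed moments of this bounded vector are the same for both choices of $H$. So is its law, and \eqref{eq:commute} follows.

For the transpose of an inverse-beta law, replace $u$ by $-u$, so that again $u+v=1$. Take $\Pi=\det V(X)\det V(Y)$, the product of all the weights $v_{ij}$. The same argument applies with the roles of $(u,a,k)$ and $(v,b,l)$ exchanged.

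By Lemma~\ref{Lemma:reduction}, the beta and inverse-beta laws are shift invariant. Now let $\sB$ have parameters $(c,b)$. As $c \to \infty$, the pair $(\sB,\,c(1-\sB))$ converges in law to $(1,\sG)$, where $\sG$ has shape $b$. As $b \to \infty$, the pair $(b\sB)^{-1}(1,\,1-\sB)$ converges in law to $(1/\sG,1/\sG)$, where $\sG$ has shape $c$. Constant weights are trivially shift invariant, so Observation~\ref{Obs:closed} completes the proof.
\end{proof}

\section{The Classification of Shift-Invariant Weights}
\label{section:classification}

In this section we prove Theorem~\ref{Th:main}(b). We first show that \eqref{eq:twocolumns} confines the weights to a line, and we then identify the distribution along that line.

\subsection{Mixed Moments}

For real $p$ and $s$, let $M(p,s)=\E[u^pv^s] \in (0,\infty]$. By Example~\ref{Ex:twobytwo} and the binomial theorem, the expectation of $H_{11}^pH_{22}^qH_{21}^k\,V(X)^sV(Y)^{s'}$ is
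\[
T_k(s,s')=\sum_{j=0}^k\binom kj M(p+k,s)\,M(p+k-j,s')\,M(q,s+j)\,M(q+j,s'+k-j).
\]
So \eqref{eq:twocolumns} with $m=2$ implies
\begin{equation}
\label{eq:Tk}
T_k(s,0)=T_k(0,s).
\end{equation}
Call $(p,s)$ \emph{admissible} if $M$ is finite at $(p,t)$, $(p+1,t)$, and $(p,t+1)$ for both $t=0$ and $t=s$. We will only use values of $s$ for which $(p,s)$ is admissible for more than one $p$.

\begin{Lemma}
\label{Lemma:firstorder}
Suppose that $\mu$ satisfies \eqref{eq:twocolumns} for $m=2$ and that $u$ is not constant. Then there are functions $g(p)>0$, $h(p)>0$, $A(s)>0$, and $B(s)$, with $A(0)=1$ and $B(0)=0$, such that for admissible $(p,s)$,
\begin{equation}
\label{eq:ratios}
\frac{M(p+1,s)}{M(p,s)}=\frac{g(p)}{\varphi(p,s)}, \qquad \frac{M(p,s+1)}{M(p,s)}=\frac{A(s)}{\varphi(p,s)},
\end{equation}
where $\varphi(p,s)=A(s)h(p)+B(s)g(p)$. If $(p+1,s)$ and $(p,s+1)$ are also admissible, then
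\begin{equation}
\label{eq:compatible}
\varphi(p+1,s)=\varphi(p,s+1).
\end{equation}
\end{Lemma}

\begin{proof}
Put $x(p,s)=M(p,s)/M(p+1,s)$ and $y(p,s)=M(p,s+1)/M(p+1,s)$. Dividing \eqref{eq:Tk} for $k=1$ by $M(p+1,s)M(p+1,0)M(q+1,s)M(q+1,0)$ gives
\[
\big(x(p,s)-x(q,s)\big)\,y(q,0)=\big(x(p,0)-x(q,0)\big)\,y(q,s).
\]
Since $u$ is not constant, $\log M(p,0)$ is strictly convex, and so $x(p,0)$ is strictly decreasing. Thus for $p \neq q$,
\[
\frac{y(q,s)}{y(q,0)}=\frac{x(p,s)-x(q,s)}{x(p,0)-x(q,0)}.
\]
The right side is symmetric in $p$ and $q$, so both sides equal a number $A(s)$ that depends on neither. It follows that $B(s)=x(p,s)-A(s)x(p,0)$ does not depend on $p$.

Setting $g(p)=1/y(p,0)$ and $h(p)=x(p,0)g(p)$ gives \eqref{eq:ratios}. Computing $M(p+1,s+1)/M(p,s)$ from \eqref{eq:ratios} in the two possible orders gives \eqref{eq:compatible}.
\end{proof}

\subsection{The Support of the Weights}

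The cases $k=2$ and $k=3$ of \eqref{eq:Tk} yield the following.

\begin{Prop}
\label{Prop:line}
If $\mu$ satisfies \eqref{eq:twocolumns} for $m=2$ and $\E(u+v)^4<\infty$, then $\mu$ is supported on a line.
\end{Prop}

\begin{proof}
We may assume that neither $u$ nor $v$ is constant. Lemma~\ref{Lemma:firstorder} applies for $p,s \geq 0$ with $p+s \leq 3$ and $s \leq 5/2$. Form the column vector $z(p)=(h(p),g(p))^T$ and the row vector $\ell(s)=(A(s),B(s))$, so that $\varphi(p,s)=\ell(s)z(p)$. The ratios $h/g$ and $B/A$ are strictly monotone, because
\[
\frac{h(p)}{g(p)}=\frac{M(p,0)}{M(p+1,0)}, \qquad h(0)+g(0)\frac{B(s)}{A(s)}=\frac{M(0,s)}{M(0,s+1)}.
\]

In particular $\ell(0)$ and $\ell(1/2)$ are linearly independent. Hence there is a unique matrix
\[
\tau=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
\]
with $\ell(s)\tau=\ell(s+1)$ for $s=0$ and $s=1/2$. By \eqref{eq:compatible} at these two values of $s$, we have $z(p+1)=\tau z(p)$ for $0 \leq p \leq 3/2$. By \eqref{eq:compatible} at $p=0$ and $p=1/2$, we then have $\ell(s+1)=\ell(s)\tau$ for $0 \leq s \leq 3/2$. The vectors $z(1)$ and $z(3/2)$ are independent, so $D=\det\tau$ is nonzero. Also $\alpha=A(1)>0$. We will show that $\tau$ has trace $2$ and determinant $1$.

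Write $\ell_0=(1,0)$, $\ell_\infty=(0,1)$, and $e=(1,0)^T$. For a row vector $\ell$ and a column vector $z$, set
\[
[\ell,z]_i=\prod_{t=0}^{i-1}\ell\tau^tz.
\]
Iterating \eqref{eq:ratios} shows that for $p,s \in [0,1/2]$ and $i+j \leq 3$,
\begin{equation}
\label{eq:product}
M(p+i,s+j)=M(p,s)\,\frac{[\ell_\infty,z(p)]_i\,[\ell(s),e]_j}{[\ell(s),z(p)]_{i+j}}.
\end{equation}
Let $k\leq3$, and substitute \eqref{eq:product} into $T_k(s,s')$ with $z=z(p)$, $w=z(q)$, $\ell=\ell(s)$, and $\ell'=\ell(s')$. We find that $T_k(s,s')$ is the product of
\[
\frac{M(p,s)M(p,s')M(q,s)M(q,s')\,[\ell_\infty,z]_k}{[\ell,z]_k[\ell',z]_k[\ell,w]_k[\ell',w]_k},
\]
which is positive and symmetric in $s$ and $s'$, and
\[
\Theta_k(\ell,\ell')=\sum_{j=0}^k\binom kj[\ell_\infty,z]_{k-j}\,[\ell_\infty,w]_j\,[\ell',\tau^{k-j}z]_j\,[\ell,\tau^jw]_{k-j}\,[\ell,e]_j\,[\ell',e]_{k-j}.
\]
So \eqref{eq:Tk} becomes
\begin{equation}
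\label{eq:theta}
\Theta_k(\ell,\ell_0)=\Theta_k(\ell_0,\ell).
\end{equation}
Both sides are homogeneous polynomials of degree $k$ in each of $z$, $w$, and $\ell$. As $p$, $q$, and $s$ vary, each of these vectors independently takes infinitely many directions. Therefore \eqref{eq:theta} holds for all $z$, $w$, and $\ell$.

Take $k=2$, $z=(0,1)^T$, $w=(w_1,w_2)^T$, and $\ell=(A,B)$. Then
\begin{align*}
\Theta_2(\ell,\ell_0)&=\alpha\delta\,(\ell w)(\ell\tau w)+2\beta Aw_2\,(\ell\tau w),\\
\Theta_2(\ell_0,\ell)&=\delta Aw_1(A\alpha+B\gamma)(\alpha w_1+\beta w_2)+2Aw_2(A\beta+B\delta)(\alpha w_1+\beta w_2)\\
&\qquad+\alpha Bw_2(A\beta+B\delta)(\gamma w_1+\delta w_2).
\end{align*}
Comparing coefficients of $ABw_1w_2$ gives $\alpha\delta(\alpha+\delta)+2\beta\gamma=\beta\gamma(\alpha+\delta)+2\alpha\delta$. This says $D(\alpha+\delta-2)=0$, so
\[
\alpha+\delta=2.
\]

Next we compute the covariance matrix $\Sigma$ of $(u,v)$ from \eqref{eq:product} at $p=s=0$. Write $(h,g)^T=z(0)$ and $(h_+,g_+)^T=\tau z(0)$. Then
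\[
\E u=\frac gh,\quad \E v=\frac1h,\quad \E u^2=\frac{gg_+}{hh_+},\quad \E uv=\frac{g}{hh_+},\quad \E v^2=\frac{\alpha}{hh_+},
\]
and so
\[
h^2h_+\Sigma=\begin{pmatrix} g(g_+h-gh_+)&g(h-h_+)\\ g(h-h_+)&-\beta g\end{pmatrix}.
\]
Substituting $h_+=\alpha h+\beta g$, $g_+=\gamma h+\delta g$, and $\delta=2-\alpha$, the determinant of this matrix is
\[
-g^2h^2\big(\beta\gamma+(1-\alpha)^2\big)=g^2h^2(D-1).
\]
Hence $D \geq 1$, and it remains to show that $D=1$, since then $\Sigma$ is singular.

If $\gamma=0$, then $D=\alpha(2-\alpha)\leq1$ and we are done. If $\gamma \neq 0$, take $k=3$ and $z=\tau^{-1}e$. Since $\ell_\infty\tau z=0$, only the terms $j=2$ and $j=3$ survive, and
\[
\Theta_3(\ell,\ell')=[\ell_\infty,w]_2\,[\ell,e]_2\,[\ell',e]_2\,\Big((\ell_\infty\tau^2w)(\ell'z)(\ell\tau^2e)+3(\ell_\infty z)(\ell\tau^2w)(\ell'e)\Big).
\]
The factor in front is symmetric in $\ell$ and $\ell'$. For $\ell'=\ell_0$ it is a nonzero polynomial in $w$ and $\ell$, because $D\neq0$ and $[\ell_0,e]_2=\alpha>0$. Cancel it from \eqref{eq:theta}, set $\ell=\ell_\infty$, and cancel $\ell_\infty\tau^2w$. What remains is
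\[
\det(z,\tau^2e)=-3\,\ell_\infty z.
\]
Here $\ell_\infty z=-\gamma/D$ and $\det(z,\tau^2e)=(\tau^3)_{21}/D$. By the Cayley--Hamilton theorem, $(\tau^3)_{21}=\gamma(4-D)$. So $\gamma(4-D)=3\gamma$, and $D=1$.
\end{proof}

\subsection{Weights on a Line}

This part of the argument needs no moment hypothesis.

\begin{Prop}
\label{Prop:online}
If $\mu$ is shift invariant and supported on a line, then $\mu$ is a beta-gamma law.
\end{Prop}

\begin{proof}
We may assume that $\mu$ is not a point mass. After rescaling and transposing, the line is one of $u+v=1$, $u-v=1$, $u=v$, and $u=1$. In each case \eqref{eq:twocolumns} holds by Lemma~\ref{Lemma:twocolumns}.

\smallskip
\emph{Case 1: $u+v=1$.} All $(p,s)$ with $p,s \geq 0$ are admissible. Since $M(p,s)=M(p+1,s)+M(p,s+1)$, equation \eqref{eq:ratios} gives $\varphi(p,s)=g(p)+A(s)$. By \eqref{eq:compatible} at $s=0$, we have $g(p+1)=g(p)+\kappa$, where $\kappa=A(1)-1$. Thus for integers $n \geq 0$,
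\[
\frac{\E u^{n+1}}{\E u^n}=\frac{g(0)+n\kappa}{g(0)+1+n\kappa}.
\]
These ratios increase strictly, so $\kappa>0$. The bounded variable $u$ therefore has the moments, and hence the law, of a beta variable with parameters $(g(0)/\kappa,\,1/\kappa)$.

\smallskip
\emph{Case 2: $u-v=1$.} Now $1/u$ and $v/u$ are bounded, so $(p,s)$ is admissible whenever $s \geq 0$ and $p+s \leq -1$. In this case $\varphi(p,s)=g(p)-A(s)$, and \eqref{eq:compatible} gives $g(p)=g(p+1)+\kappa$ for $p \leq -2$, where again $\kappa=A(1)-1$. Hence
\[
\frac{\E u^{-n-1}}{\E u^{-n}}=\frac{g(-1)-1+n\kappa}{g(-1)+n\kappa} \qquad (n \geq 0).
\]
The ratios are positive and strictly increasing, so $g(-1)>1$ and $\kappa>0$. As in Case 1, the variable $1/u$ has a beta distribution.

\smallskip
\emph{Case 3: $u=v$.} In Example~\ref{Ex:twobytwo}, write $a,b$ for the weights in $X$ and $c,d$ for those in $Y$, from bottom to top. Then
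\[
\frac{H_{21}}{H_{11}H_{22}}=\frac1b+\frac1c, \qquad \frac{H_{11}}{V(X)}=\frac cb, \qquad \frac{H_{11}}{V(Y)}=\frac ad.
\]
The first and third of these are independent. By \eqref{eq:twocolumns}, so are the first and second. Theorem~\ref{Th:lukacs} shows that $1/u$ has a gamma distribution.

\smallskip
\emph{Case 4: $u=1$.} We use \eqref{eq:twocolumns} with $m=3$. Let $v_i$ and $v_i'$ be the vertical weights in $X$ and $Y$, and put $\sigma_i=v_i+v_i'$ and $\theta_i=v_i/\sigma_i$. Then $H_{21}=\sigma_2$, $H_{32}=\sigma_3$, and $H_{21}H_{32}-H_{31}=v_2'v_3$. So $\sigma_2$, $\sigma_3$, and $P=(1-\theta_2)\theta_3$ are functions of $H$, while
\[
\frac{V(X)}{\sigma_2\sigma_3}=v_1\,\theta_2\theta_3, \qquad \frac{V(Y)}{\sigma_2\sigma_3}=v_1'\,(1-\theta_2)(1-\theta_3).
\]
The weights $v_1$ and $v_1'$ are independent of everything else here, and $\E v^s \neq 0$ for imaginary $s$ near $0$. For such $s$, every bounded function $F$, and every integer $t \geq 0$, it follows that
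\[
\E\big[F(\sigma_2)P^t(\theta_2\theta_3)^s\big]=\E\big[F(\sigma_2)P^t\big((1-\theta_2)(1-\theta_3)\big)^s\big].
\]
Both sides are analytic for $\operatorname{Re}s>0$ and continuous up to the imaginary axis. By the reflection principle they agree on the whole half-plane. Since rows $2$ and $3$ are independent and identically distributed, we get for all integers $s,t \geq 0$
\[
\E\big[F(\sigma_2)\theta_2^s(1-\theta_2)^t\big]\;\E\theta_2^{s+t}=\E\big[F(\sigma_2)(1-\theta_2)^{s+t}\big]\;\E\big[\theta_2^t(1-\theta_2)^s\big].
\]
Multiplying by $\binom ns$ and summing over $s+t=n$ gives
\[
\E F(\sigma_2)\;\E\theta_2^n=\E\big[F(\sigma_2)(1-\theta_2)^n\big].
\]
So all conditional moments of $1-\theta_2$ given $\sigma_2$ are constant, and $\theta_2$ is independent of $\sigma_2$. By Theorem~\ref{Th:lukacs}, $v$ has a gamma distribution.
\end{proof}

We can now finish the classification.

\begin{proof}[Proof of Theorem~\ref{Th:main}(b)]
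By Proposition~\ref{Prop:online}, it suffices to show that $\mu$ is supported on a line. If $\E(u+v)^4<\infty$, this follows from Lemma~\ref{Lemma:twocolumns} and Proposition~\ref{Prop:line}.

Otherwise, after transposing, we may assume that $(1+v)/u$ has a finite fourth moment. Let $\widetilde\mu$ be the probability measure proportional to $u^{-4}\mu$. Under $\widetilde\mu$ the variable $u+v$ has a finite fourth moment. Passing from $\mu$ to $\widetilde\mu$ reweights the law of $X|Y$ by a constant multiple of $(\det H)^{-4}$, which is a function of $H$. Hence $\widetilde\mu$ also satisfies \eqref{eq:twocolumns}. By Proposition~\ref{Prop:line} it is supported on a line, and $\mu$ has the same support.
\end{proof}

\subsection{Site Weights and Last Passage Percolation}
\label{subsection:sites}

We end with the setting of \cite{dauvergne}. Attach independent, identically distributed weights $w_x$ to the vertices of $\Z^2$. For a box $R$, let
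\[
Z^\circ(R)=\sum_\pi\prod_{x \in \pi}w_x, \qquad G(R)=\max_\pi\sum_{x \in \pi}w_x,
\]
where $\pi$ ranges over the up-right paths from $R^-$ to $R^+$, with both endpoints included. Define shift invariance of $Z^\circ$ or $G$ as in Definition~\ref{Def:shift}, but with all four inequalities in \eqref{eq:cross} weak.

\begin{Th}
\label{Th:sites}
Suppose that $w_x$ is not constant.
\begin{enumerate}[(a)]
\item For positive weights, $Z^\circ$ is shift invariant if and only if $1/w_x$ has a gamma distribution.
\item For real weights, $G$ is shift invariant if and only if $\lambda(w_x-c)$ is exponential or geometric for some $c \in \R$ and $\lambda>0$.
\end{enumerate}
\end{Th}

\begin{proof}
Dauvergne \cite{dauvergne} proves that the inverse-gamma polymer and exponential and geometric last passage percolation are shift invariant in this sense. Scaling the weights, or adding a constant to them in (b), does not affect the property.

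For the other direction, let $\cR$ consist of a $2 \times 2$ box and its two rows, and shift its left column onto its right column. Write $a,b$ for the weights in the left column and $c,d$ for those in the right column, from bottom to top. For $Z^\circ$ the resulting identity is the one used in Case 3 of Proposition~\ref{Prop:online}, which proves (a).

For $G$, the three fixed boxes have the values $a+c$, $b+d$, and $a+d+\max(b,c)$. These determine $\min(b,c)$. Subtracting the value of the moving column from that of the bottom row gives $c-b$ before the shift and $a-d$ after it. Hence
\[
\big(\min(b,c),\,c-b\big) \eqd \big(\min(b,c),\,a-d\big).
\]
The two coordinates on the right are independent, so (b) follows from Theorem~\ref{Th:crawford}.
\end{proof}

\end{document}
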